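\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\ap}[2]{#1\langle #2\rangle}
\newcommand{\Sol}{\m{Sol}}
\newcommand{\Sub}{\m{Sub}}
\newcommand{\op}{\m{op}}
\newcommand{\cl}{\m{cl}}
\newcommand{\dec}{\m{dec}}
\newcommand{\rl}[1]{\textup{\textsf{[#1]}}}

\begin{document}

\title{Unification of Deterministic Higher-Order Patterns Is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that unification of deterministic higher-order patterns is
decidable, at every order and without linearity assumptions. This answers
a question of Niederhauser and Middeldorp, whose procedure enumerates a
minimal complete set of unifiers but need not halt. Our algorithm always
halts and returns a finite description of such a set, even if the set is
infinite. The description consists of iterated substitutions whose
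exponents are constrained in Presburger arithmetic. It also allows us to
decide whether a most general unifier or a finite complete set of unifiers
exists. The algorithm runs in elementary time, and the problem is
NEXPTIME-hard already at order two over a fixed signature.
\end{abstract}

\section{Introduction}

Higher-order unification asks for a substitution which makes two
simply-typed $\lambda$-terms $\beta\eta$-convertible. Huet's procedure
\cite{H75} recognizes the solvable instances, but the problem is
undecidable from order two on \cite{G81}, even if all arguments of free
variables are ground terms \cite{LV00}. Applications therefore rely on
fragments. In Miller's patterns \cite{M91}, free variables are applied to
distinct bound variables only, and most general unifiers can be computed
in linear time \cite{Q93}. Libal and Miller \cite{LM22} allow compound
arguments. They retain decidability and most general unifiers through a
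condition which compares the arguments of all free variables in the
problem.

The deterministic higher-order patterns (DHPs) of Yokoyama, Hu and
Takeichi \cite{YHT04} have no such global condition. Roughly, each
argument of a free variable must contain a bound variable, must not
contain a free one, and must not occur inside another argument of the same
occurrence. Matching then has at most one solution, but most general
unifiers are lost.

\begin{example}[taken from \cite{YHT04}]\label{exa:three}
The equation
$\lambda x,y.M\,(\m f\,x)\,(\m f\,y)\approx\lambda x,y.\m f\,(N\,y\,x)$
has three incomparable unifiers. In two of them $M$ selects one of its
arguments, and in the third $M$ supplies the outer $\m f$ itself.
\end{example}

Niederhauser and Middeldorp \cite{NM26a} gave a sound and complete
inference system for DHP unification which enumerates a minimal complete
set of unifiers. They showed that this set can be infinite and left
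decidability open. In subsequent work \cite{NM26b} they define critical
pairs on this basis and obtain finiteness for left-linear rewrite systems.
Linearity is also what yields finite complete sets in the related solid
fragment \cite{VBN21}. For infinite sets, the use of (regular) grammars is
suggested in \cite{NM26a,VBN21}. The next example shows that regular tree
grammars do not suffice.

\begin{example}\label{exa:binary}
The unifiers of
$\lambda x.M\,(\m g\,x\,x)\approx\lambda x.\m g\,(M\,x)\,(M\,x)$ are
$M\mapsto\lambda y.t_n$ with $t_0=y$ and $t_{n+1}=\m g\,t_n\,t_n$. Indeed,
a solution other than $\lambda y.y$ has the form
$\lambda y.\m g\,u_1\,u_2$, and then the equation says that $u_1=u_2$ and
that $\lambda y.u_1$ is a solution. The complete binary trees $t_n$ do not
form a regular language. However, $t_n=\xi\mu^n\nu$ for
$\mu=\{\xi\mapsto\m g\,\xi\,\xi\}$ and $\nu=\{\xi\mapsto y\}$.
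\end{example}

We prove that expressions of the form $t\mu^n\nu$ are enough for every DHP
problem and that they can be computed. Our main result
(Theorems~\ref{thm:complete} and~\ref{thm:minimal}) strengthens the
completeness and minimality theorems of \cite{NM26a}: a \emph{terminating}
algorithm produces a \emph{finite} description of a minimal complete set
of unifiers. In particular, DHP unification is decidable.

The algorithm first simplifies the problem without unfolding cyclic
dependencies. Afterwards, every remaining variable is controlled by a
matching equation or by a cycle. The central observation is that the
solutions along a cycle arise by iterating a single partial function on
trees, starting from finitely many initial values. Thus only the numbers
of iterations remain to be found, and the equations constrain these
numbers by a Presburger formula.

The solutions of flex-flex equations are taken from \cite{NM26a} and
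partial bindings from \cite{H75}. Merging the equations of a variable
instead of substituting is familiar from first-order unification
\cite{MM82}. Expressions $t\mu^n\nu$ have been used in nontermination
proofs \cite{EEG12}. Terms with integer exponents \cite{C95} and primal
grammars \cite{HG97} are related formalisms whose unification problems
also lead to linear arithmetic. There the iteration is part of the input,
whereas here it has to be extracted from the equations.

Sections~\ref{sec:prelim} and~\ref{sec:dhp} present terms and DHPs as
trees. The algorithm is given in Section~\ref{sec:unif}. We prove it
correct in Section~\ref{sec:correct}, treat minimality in
Section~\ref{sec:minimal} and complexity in Section~\ref{sec:complexity},
and close with Section~\ref{sec:concl}. The longer proofs are in the
appendices.

\section{Preliminaries}\label{sec:prelim}

Sequences are written $\vec s$. \emph{Terms} are simply-typed
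$\lambda$-terms in $\beta\eta$-long normal form, taken modulo renaming of
bound variables. As in \cite{NM26a} we write them as $\vec x.h(\vec s)$,
where the \emph{head} $h$ is a function symbol or a variable, and
substitution application includes normalization. Base types are called
\emph{sorts}.

We distinguish two kinds of variables, \emph{unknowns} ($F,G,H,\dots$) and
\emph{names} ($x,y,z,\dots$), with infinitely many of each kind and type.
Only names are bound. Substitutions map finitely many unknowns to terms
without free names, and $\theta\delta$ is $\theta$ followed by $\delta$.
Input problems have no free names, but we create free names by removing
common abstractions from the two sides of an equation. This does not
affect the unifiers. If the finite set $V$ contains the unknowns of a set
$E$ of equations, then $\Sol(V,E)$ is the set of unifiers of $E$ with
domain $V$. Their images may contain arbitrary unknowns, and trivial
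bindings are allowed. We call $\delta$ an \emph{instance of $\theta$ over
$V$} if $\delta$ agrees on $V$ with some $\theta\gamma$.

\emph{Trees} are finite and are built from a binary label $@$, unary
labels $\lambda_\sigma$ for types $\sigma$, and leaves labeled by function
symbols, variables or \emph{indices} $0,1,2,\dots$. Positions are words
over $\{1,2\}$, the subtree of $t$ at $p$ is $t|_p$, and $\Sub(X)$ is the
set of subtrees of members of $X$. Operations on trees are applied to sets
and sequences elementwise. We identify a term with the tree obtained by
currying its applications and writing its bound variables as de Bruijn
indices \cite{dB72}. So the names in this tree are the free names of the
term. Not every tree is a term.

Let $\vec z=z_1,\dots,z_l$. \emph{Closing}, written $\cl_{\vec z}$,
replaces each leaf $z_j$ below exactly $e$ $\lambda$-nodes by the index
$e+l-j$. \emph{Opening}, written $\op^d_{\vec z}$, replaces each index
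$d+e+l-j$ below exactly $e$ $\lambda$-nodes by $z_j$, for $1\le j\le l$.
For a term $t$, the tree $\vec z.t$ consists of $l$ $\lambda$-nodes on top
of $\cl_{\vec z}(t)$, and $\op^0_{\vec z}(\cl_{\vec z}(t))=t$. If $q$ lies
below exactly $d$ $\lambda$-nodes of a tree $t$, then
$\op^0_{\vec z}(t)|_q=\op^d_{\vec z}(t|_q)$.

We use three standard facts. Rational relations, i.e., relations accepted
by two-tape finite automata, are effectively closed under inverse and
composition \cite{EM65}. From a finite automaton one can compute in
polynomial time a Presburger formula for the letter counts of the accepted
words \cite{SSMH04}. In particular, rational relations between numbers in
unary notation are Presburger definable. Finally, Presburger arithmetic is
decidable in elementary time \cite{O78}.

\section{Deterministic Higher-Order Patterns}\label{sec:dhp}

\begin{definition}[adapted from \cite{YHT04,NM26a}]\label{def:dhp}
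A \emph{stem} is a well-typed, possibly partial application
$h\,r_1\cdots r_d$ of a function symbol or name to $d\ge0$ terms which
contains a free name and no unknown. An \emph{argument list} is a possibly
empty sequence $\vec s$ of stems such that $s_i$ is not a subtree of $s_j$
for $i\ne j$. We write $\ap F{\vec s}$ for the term of base type in which
$F$ is applied to the $\eta$-expansions of $\vec s$. A term is a
\emph{DHP} if every occurrence of an unknown has this form, where the
variables bound above the occurrence are read as names.
\end{definition}

This is the class studied in \cite{NM26a}. The first two conditions there
say that the arguments are $\eta$-expansions of stems. The third one is
our subtree condition, because in a curried term the occurrences of
$h\,\vec r$ correspond to the subterms $h(\vec r,\dots)$.

For every sequence of types we fix a sequence $\vec y$ of distinct names
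of these types. In this way each argument list and each unknown has its
\emph{parameters}. Let $T(\vec y)$ be the set of trees with no names other
than $\vec y$. A \emph{body} for $F$ is a term in $T(\vec y)$ whose type
is the result sort of $F$. We write $\delta_F$ for the body with
$\delta(F)=\vec y.\delta_F$.

Let $\vec s$ be an argument list with parameters $\vec y$. The tree
$u[\vec s]$ results from $u$ by simultaneously replacing the leaves $y_i$
by $s_i$. Conversely, $t/\vec s$ results from $t$ by simultaneously
replacing all occurrences of the $s_i$ by $y_i$. This is unambiguous
because these occurrences are never nested. Substituting the
$\eta$-expansion of $h\,\vec r$ for $y_i$ turns a subterm $y_i(\dots)$
into $h(\vec r,\dots)$. Since stems contain no unknowns, we have
\[
\ap F{\vec s}\delta=\delta_F[\vec s].
\]

\begin{lemma}\label{lem:inj}
Let $\vec s$ be an argument list with parameters $\vec y$.
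\begin{enumerate}[(i)]
\item If $u\in T(\vec y)$ then $u[\vec s]/\vec s=u$. Moreover, $u$ is a
term (stem) if and only if $u[\vec s]$ is a term (stem) of the same type.
\item If $\vec p$ is an argument list with entries in $T(\vec y)$ then
$\vec p[\vec s]$ is an argument list.
\end{enumerate}
\end{lemma}

\begin{proof}
An occurrence of $s_i$ in $u[\vec s]$ contains a name, and this leaf lies
in an inserted copy of some $s_j$. One of the two subtrees contains the
other, so $i=j$ and they coincide. Hence $u[\vec s]/\vec s=u$. The trees
$y_i$ and $s_i$ have the same type, are not abstractions and have no
unbound indices, which gives the rest of (i).

For (ii), the entries of $\vec p[\vec s]$ are stems by (i). Suppose that
$p_k[\vec s]$ occurs in $p_l[\vec s]$ at position $q$. It contains some
$s_i$, so it is not a proper subtree of an inserted $s_j$. Thus $q$ is a
position of $p_l$. Now (i) yields $p_k=p_l|_q$ and therefore $k=l$. \qed
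\end{proof}

The next lemma expresses the two flex-flex rules of \cite{NM26a}. We
include a proof, as we also need the uniqueness of $w$. In both parts, $w$
ranges over the terms whose names are parameters of $\vec p$.

\begin{lemma}\label{lem:flex}
Let $\vec s,\vec t$ be argument lists with parameters $\vec y,\vec z$, and
let $u\in T(\vec y)$ and $v\in T(\vec z)$ be terms.
\begin{enumerate}[(i)]
\item Suppose $\vec y=\vec z$, and let $\vec p$ list the $y_i$ with
$s_i=t_i$. Then $u[\vec s]=u[\vec t]$ if and only if $u=w[\vec p]$ for
some $w$.
\item Let $\vec r$ list, without repetition, the entries of $\vec s$ and
$\vec t$ which lie in $T(\vec y)[\vec s]\cap T(\vec z)[\vec t]$. Then
$\vec p=\vec r/\vec s$ and $\vec q=\vec r/\vec t$ are argument lists, and
$u[\vec s]=v[\vec t]$ if and only if $u=w[\vec p]$ and $v=w[\vec q]$ for
some $w$.
\end{enumerate}
In both cases $w$ is unique.
\end{lemma}

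\begin{proof}
For (i), compare the subtrees at the positions of the $y_i$ in $u$. For
(ii), every entry of $\vec r$ contains a name, and hence contains both an
entry of $\vec s$ and an entry of $\vec t$. So it is not a proper subtree
of any $s_i$ or $t_j$, and $\vec r$ is an argument list. Since
$\vec p[\vec s]=\vec r=\vec q[\vec t]$, so are $\vec p$ and $\vec q$, and
the ``if'' direction follows.

Now let $t=u[\vec s]=v[\vec t]$. Every name in $t$ lies in an inserted
$s_i$ and in an inserted $t_j$, and one of these contains the other. The
position of the outer one belongs to both $u$ and $v$, so the outer one is
an entry of $\vec r$. Hence $w=t/\vec r$ contains no names other than
parameters, and $w[\vec r]=t$. From $w[\vec p][\vec s]=u[\vec s]$ and
Lemma~\ref{lem:inj}(i) we get $u=w[\vec p]$, and likewise $v=w[\vec q]$.
The same lemma shows that $w$ is a term and is unique. \qed
\end{proof}

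\section{Unification}\label{sec:unif}

Throughout, the input $E_0$ is a finite set of equations between DHPs of
equal type, and $V_0$ is its set of unknowns.

\begin{definition}
A set $U\subseteq\Sol(V_0,E_0)$ is a \emph{complete set of unifiers} if
every unifier of $E_0$ is an instance over $V_0$ of a member of $U$. It is
\emph{minimal} if this member is always unique.
\end{definition}

Distinct members of a minimal set have no common instance, so they are
orthogonal as required in \cite{NM26a}. Infinite sets will be described by
the following device.

\begin{definition}
A \emph{recurrence} $a=(t,\mu,\nu)$ uses a finite set of additional leaves
$\xi$, called \emph{placeholders}. Here $t$ and all $\mu(\xi)$ are trees
which may contain placeholders, all $\nu(\xi)$ are trees without
placeholders, and none of these trees contains an unknown. The
\emph{values} of $a$ are the trees $a(n)=t\mu^n\nu$ for $n\ge0$, where
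$\mu$ and $\nu$ act by plain replacement of leaves.
\end{definition}

The first stage of the algorithm works on \emph{flat} equations. These are
equations between terms of the same sort of one of the forms
\begin{align*}
\ap F{\vec s}&\approx\ap G{\vec t}&&\text{(\emph{flexible})}\\
\ap F{\vec s}&\approx r&&\text{(\emph{ground})}\\
\ap F{\vec s}&\approx
h(\vec z_1.\ap{G_1}{\vec t_1},\dots,\vec z_m.\ap{G_m}{\vec t_m})
&&\text{(\emph{rigid}, \emph{for} $F$)}
\end{align*}
where $r$ contains no unknown, $h$ is a function symbol or name, and
$m\ge1$.

To \emph{flatten} $E_0$, remove the leading abstractions of each equation.
Then repeatedly choose in these equations an innermost subterm
$t=h(\dots)$ which lies outside the arguments of unknowns and whose head
is not an unknown. Replace it by $\ap K{\vec x}$, where $K$ is fresh and
$\vec x$ lists the free names of $t$, and record the flat equation
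$\ap K{\vec x}\approx t$. In the end the original equations are flexible.
Every element of $\Sol(V_0,E_0)$ extends in exactly one way to a solution
of the flat system, and all solutions arise in this way.

\begin{definition}
Let $e$ be a rigid equation for $F$ as displayed above, and let $\vec y$
be the parameters of $F$. A function symbol or parameter $k$ \emph{fits}
$e$ if $k[\vec s]$ has head $h$. Its \emph{partial binding} is the body
\[
b_k=k(\vec w_1.\ap{H_1}{\vec y,\vec w_1},\dots,
\vec w_l.\ap{H_l}{\vec y,\vec w_l})
\]
with fresh unknowns $H_1,\dots,H_l$. If $k[\vec s]=h\,r_1\cdots r_d$ then
$m=d+l$, and we choose the bound variables $\vec z_j$ fresh and write
$r_j=\vec z_j.r_j'$. The set $\dec(e,k)$ consists of the equations
\[
\ap{G_j}{\vec t_j}\approx r_j'\quad(1\le j\le d),\qquad
\ap{H_j}{\vec s,\vec z_{d+j}}\approx\ap{G_{d+j}}{\vec t_{d+j}}
\quad(1\le j\le l).
\]
\end{definition}

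Thus $\dec(e,k)$ equates the arguments of $b_k[\vec s]$ with those of the
right-hand side of $e$. It contains only ground and flexible equations,
because an argument list extended by fresh names is an argument list.

\begin{definition}\label{def:rules}
A \emph{state} $(V,E,\theta)$ consists of a finite set $E$ of flat
equations, a finite set $V$ containing its unknowns, and a substitution
$\theta$. Each of the following rules replaces a state by finitely many,
possibly zero, \emph{successors} $(V',E',\theta\gamma)$. The set $V'$
arises from $V$ by removing the domain of $\gamma$ and adding the fresh
unknowns.
\begin{description}
\item[\rl{same}] If $E=\{\ap F{\vec s}\approx\ap F{\vec t}\}\uplus D$ then
\[
\gamma=\{F\mapsto\vec y.\ap H{\vec p}\},\qquad E'=D\gamma,
\]
with $H$ fresh and $\vec p$ as in Lemma~\ref{lem:flex}(i).
\item[\rl{diff}] If $E=\{\ap F{\vec s}\approx\ap G{\vec t}\}\uplus D$ and
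$F\ne G$ then
\[
\gamma=\{F\mapsto\vec y.\ap H{\vec p},\,G\mapsto\vec z.\ap H{\vec q}\},
\qquad E'=D\gamma,
\]
with $H$ fresh and $\vec p,\vec q$ as in Lemma~\ref{lem:flex}(ii).
\item[\rl{merge}] If $E=\{e_1,e_2\}\uplus D$ with distinct rigid equations
$e_1,e_2$ for $F$, then every $k$ which fits both gives a successor with
\[
\gamma=\varnothing,\qquad
E'=\{\ap F{\vec y}\approx b_k\}\cup\dec(e_1,k)\cup\dec(e_2,k)\cup D.
\]
The same fresh unknowns $H_j$ are used in all three parts.
\item[\rl{elim}] If $E=\{e\}\uplus D$, where $e$ is a rigid equation for
$F$ and $F$ occurs only once in $E$, then every $k$ which fits $e$ gives a
successor with
\[
\gamma=\{F\mapsto\vec y.b_k\},\qquad E'=\dec(e,k)\cup D.
\]
\end{description}
The state and its set $E$ are \emph{reduced} if no rule applies.
\end{definition}

In contrast to \cite{NM26a}, a partial binding is never substituted into
other occurrences of $F$. This makes the rules terminate, but it leaves
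cyclic equations unsolved. The following theorem deals with them and is
the core of the paper. It is proved in Appendix~\ref{app:cover}.

\begin{theorem}\label{thm:cover}
Given a reduced set $E$ and an unknown $F$ occurring in it, one can
compute a finite set $A_F$ of recurrences, all of whose values are bodies
for $F$, such that $\delta_F$ is a value of a member of $A_F$ for every
unifier $\delta$ of $E$. In particular, $\delta_F$ contains no unknown.
\end{theorem}

These values are only candidates. The actual solutions are selected by
the next lemma, which is proved in Appendix~\ref{app:arith}.

\begin{lemma}\label{lem:arith}
One can compute Presburger formulas for the following relations.
\begin{enumerate}[(i)]
\item $a(n)=C[b_1(n_1),\dots,b_m(n_m)]$, for given recurrences
$a,b_1,\dots,b_m$ and a given tree $C$ with $m\ge0$ holes.
\item ``$\gamma_{\vec n}=\{F\mapsto\vec y.a_F(n_F)\mid F\in W\}$ unifies
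$E$'', for a given reduced set $E$ with set of unknowns $W$ and given
recurrences $a_F$ whose values are bodies for $F$.
\end{enumerate}
\end{lemma}

\begin{definition}\label{def:alg}
The \emph{unification algorithm} has three stages.
\begin{enumerate}
\item Flatten $E_0$ to a set $E$ with unknowns $V$. Starting from
$(V,E,\varnothing)$, apply the rules in any order until all states are
reduced.
\item For each resulting state $(V_i,E_i,\theta_i)$, compute $A_F$ for all
$F$ in the set $W_i$ of unknowns of $E_i$.
\item For each such state and each choice of $a_F\in A_F$ $(F\in W_i)$,
compute the formula $\Phi(\vec n)$ of Lemma~\ref{lem:arith}(ii). If it is
satisfiable, output the \emph{scheme} $(\theta_i,(a_F)_{F\in W_i},\Phi)$.
\end{enumerate}
This scheme \emph{denotes} the substitutions
$(\theta_i\gamma_{\vec n})|_{V_0}$ with $\Phi(\vec n)$. We write $U(E_0)$
for the set of substitutions denoted by the output.
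\end{definition}

\begin{example}
For Example~\ref{exa:three}, flattening and \rl{diff} give
$\ap H{\m f(x),\m f(y)}\approx\m f(\ap N{y,x})$. Rule \rl{elim} has three
successors. The two parameters lead to the reduced sets
$\{\ap N{y,x}\approx x\}$ and $\{\ap N{y,x}\approx y\}$. The head $\m f$
leads to a flexible equation, which \rl{diff} removes.

For Example~\ref{exa:binary}, flattening and \rl{diff} give
$\ap H{\m g(x,x)}\approx\m g(\ap Hx,\ap Hx)$, which is reduced. The proof
of Theorem~\ref{thm:cover} associates with this cycle the function which
replaces $y$ by $\m g(y,y)$. The solutions form the orbit of $y$.
\end{example}

\section{Correctness}\label{sec:correct}

We first show that Stage~1 halts and partitions the set of unifiers.

\begin{lemma}\label{lem:term}
Stage~1 terminates.
\end{lemma}

\begin{proof}
Rules \rl{merge} and \rl{elim} decrease the number of rigid equations. In
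\rl{same} and \rl{diff}, the substitution $\gamma$ turns a term
$\ap F{\vec r}$ into $\ap H{\vec p[\vec r]}$, and similarly for $G$. By
Lemma~\ref{lem:inj}(ii), every equation of $D$ remains flat and keeps its
kind. So these two rules decrease the number of flexible equations without
increasing the number of rigid ones. Hence all branches are finite, and
each state has finitely many successors. \qed
\end{proof}

\begin{lemma}\label{lem:bij}
Let $(V_i,E_i,\theta_i)$ be the reduced states of Stage~1. The map
$(i,\delta)\mapsto(\theta_i\delta)|_{V_0}$ is a bijection from the
disjoint union of the sets $\Sol(V_i,E_i)$ to $\Sol(V_0,E_0)$.
\end{lemma}

\begin{proof}
The statement holds for the single initial state, and in every state
$(V,E,\theta)$ the images of $V_0$ under $\theta$ have their unknowns in
$V$. So it suffices to show the following: if $(V,E,\theta)$ has the
successors $(V_j',E_j',\theta\gamma_j)$, then
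$(j,\delta')\mapsto(\gamma_j\delta')|_V$ is a bijection from the disjoint
union of the sets $\Sol(V_j',E_j')$ to $\Sol(V,E)$.

For \rl{same} and \rl{diff}, Lemma~\ref{lem:flex} says that a substitution
with domain $V$ solves the selected equation exactly if it equals
$(\gamma\delta')|_V$ for some $\delta'$ with domain $V'$, and that
$\delta'$ is unique. It then solves $D$ exactly if $\delta'$ solves
$D\gamma$.

Consider \rl{merge} and \rl{elim}. If $\delta$ solves a rigid equation $e$
for $F$ then $\delta_F[\vec s]$ has head $h$. Hence the head $k$ of
$\delta_F$ is not an unknown, and it fits $e$. This head determines the
successor. A substitution $\delta$ for which $\delta_F$ has head $k$ has
exactly one extension to $H_1,\dots,H_l$ with $\delta_F=b_k\delta$. For
this extension $\ap F{\vec s}\delta=b_k[\vec s]\delta$, so it solves $e$
exactly if it solves $\dec(e,k)$. The condition $\delta_F=b_k\delta$ is
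expressed by the new equation in \rl{merge} and by $\gamma$ in \rl{elim}.
This gives the bijection in both cases. \qed
\end{proof}

\begin{theorem}\label{thm:complete}
The unification algorithm halts on every input $E_0$, and $U(E_0)$ is a
complete set of unifiers of $E_0$.
\end{theorem}

\begin{proof}
Termination follows from Lemma~\ref{lem:term}, Theorem~\ref{thm:cover},
Lemma~\ref{lem:arith} and the decidability of Presburger arithmetic. By
Theorem~\ref{thm:cover} and Lemma~\ref{lem:arith}(ii), the substitutions
$\gamma_{\vec n}$ admitted by the schemes of the $i$-th state are exactly
the elements of $\Sol(W_i,E_i)$. Therefore
\[
U(E_0)=\bigcup_i\,\{(\theta_i\gamma)|_{V_0}\mid\gamma\in\Sol(W_i,E_i)\}.
\]
The elements of $\Sol(V_i,E_i)$ are the unions $\gamma\cup\rho$ of some
$\gamma\in\Sol(W_i,E_i)$ and an arbitrary $\rho$ with domain
$V_i\setminus W_i$. Since the image of $\gamma$ contains no unknown, the
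instances of $\theta_i\gamma$ over $V_0$, restricted to $V_0$, form the
set
\[
J(i,\gamma)=\{(\theta_i(\gamma\cup\rho))|_{V_0}\mid
\text{$\rho$ has domain $V_i\setminus W_i$}\}.
\]
By Lemma~\ref{lem:bij}, the union of these sets is $\Sol(V_0,E_0)$. So the
members of $U(E_0)$ are unifiers, and every unifier is an instance of one
of them. \qed
\end{proof}

\begin{corollary}\label{cor:dec}
Unification of DHPs is decidable.
\end{corollary}

\begin{proof}
The set $E_0$ is unifiable if and only if some scheme is output. \qed
\end{proof}

\section{Minimality}\label{sec:minimal}

Minimality holds for every order of rule applications.

\begin{theorem}\label{thm:minimal}
The set $U(E_0)$ is a minimal complete set of unifiers of $E_0$.
\end{theorem}

\begin{proof}
The map in Lemma~\ref{lem:bij} is injective. Hence the sets $J(i,\gamma)$
are pairwise disjoint. \qed
\end{proof}

\begin{corollary}
The least cardinality of a complete set of unifiers of $E_0$, an element
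of $\mathbb N\cup\{\infty\}$, is computable. In particular, it is
decidable whether $E_0$ has a most general unifier and whether it has a
finite complete set of unifiers.
\end{corollary}

\begin{proof}
Let $U'$ be any complete set. Each $\theta\in U(E_0)$ is an instance of
some $\theta'\in U'$. In turn, $\theta'$ is an instance of a member of
$U(E_0)$, which must be $\theta$ by minimality. So $\theta'$ determines
$\theta$, and the least cardinality is
$|U(E_0)|=\sum_i|\Sol(W_i,E_i)|$.

An element of $\Sol(W_i,E_i)$ may be described by several pairs of a
scheme and a vector $\vec n$. By Lemma~\ref{lem:arith}(i), it is
Presburger definable whether two pairs describe the same element. Hence
the set of lexicographically least descriptions is definable. We can
decide whether this set is bounded, and count its elements if it is. \qed
\end{proof}

\section{Complexity}\label{sec:complexity}

The following upper bound is obtained in Appendix~\ref{app:complexity} by
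inspecting the constructions.

\begin{theorem}\label{thm:upper}
The unification algorithm runs in elementary time.
\end{theorem}

For the lower bound we fix one sort, a constant $\m c$, unary symbols
$\m 0,\m 1,\#$, binary symbols $\m g,\m h$, and names
$\vec x=x_1,\dots,x_6,d,e$ of that sort. A \emph{basic map}
$\vec s\mapsto\vec t$ is given by two argument lists of equal length whose
entries are terms of base type over $\vec x$ without $\m h$. It is the
partial function on terms which sends $u[\vec s]$ to $u[\vec t]$ for
$u\in T(\vec y)$. By Lemma~\ref{lem:inj} it is well-defined and injective.
A \emph{program} is a sequence $\phi_1,\dots,\phi_n$ in which each
$\phi_i$ is a basic map or is specified as $\phi_k\circ\phi_j$ with
$j,k<i$. It \emph{computes} $\phi_n$, which may be a composition of
exponentially many basic maps.

\begin{lemma}\label{lem:program}
Given a program for $\phi$ and DHPs $A,B$ of base type with free names
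among $\vec x$, one can construct in polynomial time a set of DHP
equations such that a substitution $\delta$ for the unknowns of $A$ and
$B$ extends to a unifier if and only if $\phi(A\delta)=B\delta$. The new
unknowns have order two.
\end{lemma}

A \emph{stack} is a word $w$ in $\Omega=\#\{\m 0,\m 1\}^*$, and $wx_i$
denotes the term in which the letters of $w$ are applied to $x_i$, with
$\#$ outermost. Fix $\ell\ge1$ and $s_0\in\{\m 0,\m 1\}^\ell$. The
\emph{content} of the stack $\#$ is $s_0$, and the content of a stack with
at least $\ell$ bits is the word formed by its last $\ell$ bits.

\begin{lemma}\label{lem:stack}
Let a set $Q\subseteq\{\m 0,\m 1\}^\ell$ and the output bits of a function
$\alpha\colon\{\m 0,\m 1\}^\ell\to\{\m 0,\m 1\}^\ell$ be defined by
quantified Boolean formulas. One can construct in polynomial time programs
without $\m g$ for maps $\m{test}_Q$ and $\hat\alpha$ which fix $d$ and
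$e$ and satisfy, for every stack $w$ with content $s$,
\[
\hat\alpha(wx_1)=w\,\alpha(s)\,x_1,\qquad
\m{test}_Q(wx_1)=
\begin{cases}wx_2&\text{if $s\in Q$,}\\wx_1&\text{otherwise.}\end{cases}
\]
\end{lemma}

Both lemmata are proved in Appendix~\ref{app:complexity}. The second one
uses Barrington's commutator technique \cite{B89}, which has been combined
with straight-line programs in a similar way for compressed word problems
\cite{BFLW19,KW23}. The encoding by residues in the next proof goes back
to \cite{SM73}.

\begin{theorem}\label{thm:lower}
Unification of DHPs is NEXPTIME-hard, even for unknowns of order two over
the fixed signature above.
\end{theorem}

\begin{proof}
It is NEXPTIME-complete to decide whether a graph on $\{1,\dots,2^m\}$,
whose edge relation is given by a Boolean circuit, is 3-colorable
\cite{PY86}. Let $p_i$ be the $i$-th odd prime. By Chebyshev's bound we
can choose $K=2^{O(m)}$ with $p_i^2\le K$ for all vertices $i$. Call a
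pair $(q,r)$ with $0\le r<q\le K$ \emph{bad} if $q=p_ip_j$ for an edge
$\{i,j\}$ and the numbers $r\bmod p_i$ and $r\bmod p_j$ are congruent
modulo~$3$. By the Chinese remainder theorem, every coloring has the form
$i\mapsto(n\bmod p_i)\bmod3$. So the graph is 3-colorable if and only if
\begin{equation}\label{eq:good}
\text{there is an $n\ge0$ such that no pair $(q,n\bmod q)$ with
$1\le q\le K$ is bad.}
\end{equation}

Encode the pairs $(q,r)$ and additional pairs $(q,\bot)$ by $\ell=O(m)$
bits, with $s_0=(1,\bot)$. Let $Q$ be the set of bad pairs, and put
\[
\alpha(q,\bot)=(q+1,\bot)\ \ (q<K),\quad
\beta(q,\bot)=(q,0),\quad
\beta(q,r)=(q,(r+1)\bmod q).
\]
On all other inputs $\alpha$ and $\beta$ are the identity. Membership in
$Q$ and the two functions are computable in polynomial space. Hence
defining quantified Boolean formulas can be constructed in polynomial time
\cite{SM73}, and Lemma~\ref{lem:stack} applies. Consider the basic maps
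\begin{align*}
\m{new}&\colon(x_1,e)\mapsto(x_1,\m g(d,e))\\
\m{next}&\colon(\m 0x_1,\m 1x_1,d,e)\mapsto
(\m 0x_1,\m 1x_1,\m g(\#x_1,d),e)\\
\m{last}&\colon(\m 0x_1,\m 1x_1,d,e)\mapsto(\m 0x_1,\m 1x_1,\#x_1,e)
\end{align*}
Repeated squaring yields a program of polynomial size for
\[
\phi=\hat\beta\circ\m{last}\circ(\hat\alpha\circ\m{next})^{K-1}
\circ\m{new}.
\]
No left-hand list contains $\m g$, so
$\phi(\m g(s,t))=\m g(\phi(s),\phi(t))$, where either side is defined if
the other one is. The same holds for $\m{test}_Q$.

Applied to $e$, the map $\phi$ creates $K$ stacks. They undergo
$K-1,\dots,1,0$ applications of $\hat\alpha$, respectively, and then one
of $\hat\beta$. Hence $\phi(e)=\m g(D_0,e)$, where $D_0$ is built with
$\m g$ from terms $wx_1$ with the contents $(q,0)$ for $1\le q\le K$. On
these terms, each further application of $\phi$ changes the content by
$\beta$. So $D_n=\phi^n(D_0)$ is defined and has the contents
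$(q,n\bmod q)$.

We claim that a term $t$ satisfies $\phi(u)=\m g(t,u)$ for some $u$ if and
only if $t=D_n$ for some $n$. For $t=D_n$ take
$u=\m g(D_{n-1},\dots\m g(D_0,e)\dots)$. Conversely, write
$u=\m g(t_1,\dots\m g(t_n,u_0)\dots)$, where $u_0$ does not have head
$\m g$, and put $t_0=t$. The equation gives $\phi(t_i)=t_{i-1}$ for
$1\le i\le n$ and $\phi(u_0)=\m g(t_n,u_0)$. The head of a term changes to
$\m g$ only when $\m{new}$ is applied to $e$ or $\m{next}$ is applied to
$d$. The latter does not happen within $\phi$, because $d$ is not in the
range of $\m{new}$ or $\m{next}$, and the injective map $\hat\alpha$ fixes
$d$. Thus $u_0=e$, $t_n=D_0$ and $t=D_n$.

Finally, take unknowns $L,X$ and use Lemma~\ref{lem:program} twice to
express
\[
\phi(\ap L{\vec x})=\m g(\ap X{\vec x},\ap L{\vec x})
\qquad\text{and}\qquad
\m{test}_Q(\ap X{\vec x})=\ap X{\vec x}.
\]
After abstracting $\vec x$ in all equations we have a DHP problem. By the
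claim, it is unifiable if and only if \eqref{eq:good} holds. \qed
\end{proof}

\section{Conclusion}\label{sec:concl}

Every DHP unification problem has a minimal complete set of unifiers with
a computable finite description. Unifiability is therefore decidable,
although it is much harder than for Miller's patterns.

The subtree condition in Definition~\ref{def:dhp} cannot be dropped from
Corollary~\ref{cor:dec}. Take a second-order problem in which all
arguments of unknowns are ground, turn its nullary constants into bound
variables, and pass these to every unknown as additional arguments. The
new problem is solvable exactly if the old one is, and all its arguments
are stems. Solvability of the old problem is undecidable \cite{LV00}.

We have not determined the exact complexity between the bounds of
Theorems~\ref{thm:upper} and~\ref{thm:lower}. Another open question is
whether schemes can be used to check joinability of infinite families of
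the critical pairs defined in \cite{NM26b}.

\appendix

\section{Proof of Theorem~\ref{thm:cover}}\label{app:cover}

A \emph{cover} of a set $X$ of trees is a finite set of recurrences such
that every member of $X$ is a value of one of them. We first collect
operations which preserve covers. Then we cover orbits of certain partial
functions, and finally we reduce cycles to such orbits.

A \emph{relabeling} with \emph{cutoff} $K$ is given by a computable
function $\rho$ whose values are trees without unknowns. It replaces each
leaf $c$ below exactly $e$ $\lambda$-nodes by $\rho(c,\min(e,K))$. The map
$u\mapsto u[\vec s]$ is a relabeling with cutoff $0$. On trees with
indices below $K$, the map $\op^d_{\vec z}$ is a relabeling with cutoff
$K$. This applies to the values of any recurrence, since they contain only
finitely many different labels.

\begin{lemma}\label{lem:closure}
Let $a$ be a recurrence with set of values $X$.
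\begin{enumerate}[(i)]
\item For every relabeling one can compute a recurrence $a'$ such that
$a'(n)$ is the relabeled tree $a(n)$ for all $n$.
\item One can compute covers of $\Sub(X)$ and of $X/\vec s$, for every
argument list $\vec s$.
\item For every unknown $F$ one can compute finitely many recurrences
whose values are exactly the bodies for $F$ in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=(t,\mu,\nu)$. For (i), use placeholders $\xi_e$ for $0\le e\le K$.
Obtain $w^{(e)}$ from $w$ by replacing, below exactly $e'$
$\lambda$-nodes, each ordinary leaf $c$ by $\rho(c,e'')$ and each
placeholder $\xi$ by $\xi_{e''}$, where $e''=\min(e+e',K)$. Put
$\mu'(\xi_e)=\mu(\xi)^{(e)}$ and $\nu'(\xi_e)=\nu(\xi)^{(e)}$. Induction
on $n$ gives $w^{(e)}(\mu')^n\nu'=(w\mu^n\nu)^{(e)}$ for all $w$ and $e$.
So we take $a'=(t^{(0)},\mu',\nu')$.

Every subtree of a value of $a$ is a subtree of some $\nu(\xi)$, or has
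the form $w\mu^n\nu$ for a subtree $w$ of $t$ or of some $\mu(\xi)$. This
gives a cover of $\Sub(X)$.

For the remaining claims, consider a complete deterministic bottom-up
finite automaton over the labels of $a$. The vector of states reached on
the trees $\xi\mu^n\nu$ determines the vector for $n+1$. So we can compute
$n_0$ and $P\ge1$ such that it has period $P$ from $n_0$ on. Replace $a$
by the single trees $a(n)$ for $n<n_0$, viewed as recurrences without
placeholders, and by the recurrences $(t,\mu^P,\mu^r\nu)$ for
$n_0\le r<n_0+P$. Together they have the same values as $a$. Each of them
is \emph{stable}: the state reached on the $n$-th value of any
placeholder, and hence on the $n$-th value of the recurrence, does not
depend on $n$.

Over a finite set of labels, the bodies for $F$ form an effectively
regular tree language. Indeed, if all indices are below $K$, a
nondeterministic top-down automaton can check scoping, typing and normal
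form. It remembers the expected type, whether the node is a left child of
$@$, and the types at the nearest $K$ $\lambda$-nodes above it. Only the
finitely many components of the curried types of $F$ and of the labels are
needed. For (iii), we determinize this automaton and keep the stable
recurrences whose values are accepted.

For $X/\vec s$, use the automaton whose state on a tree is the tree itself
if it lies in $\Sub(\vec s)$, and a sink otherwise. We may assume that $a$
is stable. Then each placeholder either has a constant value in
$\Sub(\vec s)$ or never has a value in this set. Eliminate those of the
first kind by inserting their values. Now an occurrence of $s_i$ in
$w\mu^n\nu$ cannot contain the value of a placeholder of $w$. So it lies
within such a value or is already an occurrence in $w$. By induction on
$n$,
\[
(w\mu^n\nu)/\vec s=(w/\vec s)(\mu')^n\nu'
\quad\text{where $\mu'(\xi)=\mu(\xi)/\vec s$ and
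$\nu'(\xi)=\nu(\xi)/\vec s$.}
\]
Hence $(t/\vec s,\mu',\nu')$ is the required recurrence. \qed
\end{proof}

\begin{definition}
Let $\phi$ be a computable partial function with decidable domain on trees
without unknowns, and let $S=\Sub(S)$ be a finite set of such trees. We
call $\phi$ \emph{local} with \emph{support} $S$ if the following
conditions hold for all trees $t=f(t_1,\dots,t_m)$, where $m\ge0$.
\begin{enumerate}[(L1)]
\item If $m\ge1$ and all $\phi(t_j)$ are defined, then
$\phi(t)=f(\phi(t_1),\dots,\phi(t_m))$.
\item If $\phi(t)$ is defined and not in $S$, then all $\phi(t_j)$ are
defined and $\phi(t)=f(\phi(t_1),\dots,\phi(t_m))$.
\end{enumerate}
\end{definition}

The map $u\mapsto u[\vec s]$ on $T(\vec y)$ is local with support
$\Sub(\vec s)$. It is injective by Lemma~\ref{lem:inj}, and its inverse is
local with the set of parameters as support. If $\phi$ and $\psi$ are
local with supports $S$ and $S'$, then $\psi\circ\phi$ is local with
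support $S'\cup\Sub(\psi(S))$. Here (L1) is immediate. If
$\psi(\phi(t))$ lies outside this set then $\phi(t)\notin S$, and (L2)
follows by applying it first to $\phi$ and then to $\psi$. Finally, every
finite superset of a support which is closed under subtrees is a support.

\begin{lemma}\label{lem:orbit}
If $\phi$ is local with support $S$, one can compute a cover of the set of
all defined trees $\phi^n(s)$ with $s\in S$ and $n\ge0$.
\end{lemma}

\begin{proof}
The sets $I_n=\{s\in S\mid\text{$\phi^n(s)$ is defined}\}$ are computable
and decrease with $n$. So we find $N\in\{1,2,4,\dots,2^{|S|}\}$ with
$I_N=I_{2N}$. Call this set $I$. The orbits of the trees in $S\setminus I$
have at most $N$ elements, and we list them. For $s\in I$ there are two
cases.
\begin{enumerate}[(a)]
\item There is some $1\le r\le N$ with $s'=\phi^r(s)\in S$. We fix such an
$r$. Then $s'\in I_{2N-r}\subseteq I_N=I$.
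\item There is no such $r$. Let $s=f(s_1,\dots,s_m)$. Applying (L2) $N$
times shows that all $\phi^N(s_j)$ are defined, so $s_j\in I$. Moreover
$m\ge1$, as otherwise (L2) would give $\phi(s)=s\in S$.
\end{enumerate}
By induction on $n$, and for fixed $n$ on the size of $s$, it follows that
$\phi^n(s)$ is defined for all $s\in I$ and all $n$. For $n\ge N$ it
equals $\phi^{n-r}(s')$ in case (a), and by (L1) it equals
$f(\phi^n(s_1),\dots,\phi^n(s_m))$ in case (b).

Take placeholders $\xi_{s,j}$ for $s\in I$ and $0\le j<N$. Define
$w_s=\xi_{s',N-r}$ in case (a) and $w_s=f(w_{s_1},\dots,w_{s_m})$ in case
(b). Put
\[
\nu(\xi_{s,j})=\phi^j(s),\qquad
\mu(\xi_{s,j})=
\begin{cases}\xi_{s,j+1}&\text{if $j<N-1$,}\\
w_s&\text{if $j=N-1$.}\end{cases}
\]
We show $\xi_{s,j}\mu^n\nu=\phi^{n+j}(s)$ by induction on $n$. The case
$n=0$ is clear. If the claim holds for $n$, induction on $s$ yields
$w_s\mu^n\nu=\phi^{n+N}(s)$, and the claim for $n+1$ follows. Hence
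$(\xi_{s,0},\mu,\nu)$ enumerates the orbit of $s$. \qed
\end{proof}

Given a reduced set $E$, write $F\to G$ if $G$ occurs on the right-hand
side of a rigid equation for $F$. Let $B(F)$ be the set of all bodies
$\delta_F$, where $\delta$ unifies $E$.

\begin{lemma}\label{lem:cycle}
If $F$ lies on a cycle of $\to$, one can compute a cover of $B(F)$.
\end{lemma}

\begin{proof}
Let the cycle have length $k$. Following it backwards from $F_0=F$, we
obtain for every $i\ge1$ an equation
\[
\ap{F_i}{\vec s_i}\approx
h_i(\dots,\vec z_i.\ap{F_{i-1}}{\vec t_i},\dots)
\]
of $E$, where all data have period $k$ in $i$. Let $p_i$ be the position
of the displayed subterm $\ap{F_{i-1}}{\vec t_i}$ in the right-hand side.
It is nonempty and lies below exactly $|\vec z_i|$ $\lambda$-nodes. Fix a
unifier $\delta$ and let $u_i=\delta_{F_i}$. Then
\begin{equation}\label{eq:edge}
u_{i-1}[\vec t_i]=\op^0_{\vec z_i}\bigl(u_i[\vec s_i]|_{p_i}\bigr).
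\end{equation}
We construct a cover which contains $u_0$ and does not depend on $\delta$.

\smallskip\noindent\emph{Bounding the indices.}
Let $c$ be an index or an unknown which occurs in none of the lists
$\vec s_i$. Suppose that $c$ occurs in $u_{i-1}$ at position $q$. Opening
creates only names, so by \eqref{eq:edge} it occurs at $p_iq$ in
$u_i[\vec s_i]$, and therefore in $u_i$. Repeating this gives occurrences
of unbounded depth in the finitely many trees $u_i$, which is impossible.
Hence no $u_i$ contains an unknown. Moreover, if $K\ge1$ exceeds the
indices in all $\vec s_i$, then it exceeds the indices in all $u_i$.

\smallskip\noindent\emph{Tracing the root back to a stem.}
Let $q_0$ be the empty position, $q_i=p_iq_{i-1}$ and
$d_i=|\vec z_1|+\dots+|\vec z_i|$. The positions $q_i$ grow in length, so
there is a least $m\ge1$ such that $q_m$ is not a position of $u_m$. Put
$v_i=u_i|_{q_i}$ for $i<m$. For $1\le i\le m$, induction with
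\eqref{eq:edge} shows that $q_i$ is a position of $u_i[\vec s_i]$ below
exactly $d_i$ $\lambda$-nodes. The subtree $w_i$ at this position
satisfies
\begin{equation}\label{eq:trace}
v_{i-1}[\vec t_i]=\op^{d_{i-1}}_{\vec z_i}(w_i),\qquad
w_i=v_i[\vec s_i]\ \text{ for $i<m$},\qquad
w_m\in\Sub(\vec s_m).
\end{equation}
The last statement holds because $q_m$ is a position of $u_m[\vec s_m]$
but not of $u_m$.

\smallskip\noindent\emph{The periodic part.}
Let $L=kK$. For $i>L$, either $\vec z_i$ is empty or $d_{i-1}\ge K$. In
both cases the opening in \eqref{eq:trace} has no effect, since the
indices in $w_i$ are below $K$. Let $\phi_i$ be the map
$u\mapsto u[\vec s_i]$ followed by the inverse of $u\mapsto u[\vec t_i]$.
Then $v_{i-1}=\phi_i(v_i)$ for $L<i<m$. The function
$\phi=\phi_1\circ\dots\circ\phi_k$ is local, and we choose a support $S$
for it which includes the finite set
\[
\bigcup_{j=1}^k\,(\phi_1\circ\dots\circ\phi_{j-1})
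\bigl(\Sub(\vec s_j)/\vec t_j\bigr).
\]
Let $X_L$ be the set of all defined trees $\phi^n(s)$ with $s\in S$.
Suppose that $m>L$, and write $m=L+nk+j$ with $n\ge0$ and $1\le j\le k$.
Then $v_{m-1}\in\Sub(\vec s_j)/\vec t_j$. By periodicity,
$v_{L+nk}=(\phi_1\circ\dots\circ\phi_{j-1})(v_{m-1})\in S$ and
$v_L=\phi^n(v_{L+nk})\in X_L$.

\smallskip\noindent\emph{The last $L$ steps.}
For $i=L,\dots,1$ define
\[
X_{i-1}=\op^{d_{i-1}}_{\vec z_i}
\bigl(X_i[\vec s_i]\cup\Sub(\vec s_i)\bigr)\big/\vec t_i.
\]
If $m>L$ then $v_L\in X_L$, as just shown. If $m\le L$ then
$v_{m-1}\in X_{m-1}$ by \eqref{eq:trace}. In both cases, descending
induction with \eqref{eq:trace} and Lemma~\ref{lem:inj}(i) gives
$u_0=v_0\in X_0$. The sets $X_i$ do not depend on $\delta$.
Lemma~\ref{lem:orbit} provides a cover of $X_L$, and
Lemma~\ref{lem:closure} turns it into a cover of $X_0$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cover}]
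Since $E$ is reduced, it has no flexible equation. If an unknown occurred
only on left-hand sides of rigid equations, then \rl{merge} or \rl{elim}
would apply. So every unknown of $E$ occurs in a ground equation or has a
predecessor with respect to $\to$. Following predecessors, we see that
every unknown of $E$ is reachable from one which occurs in a ground
equation or lies on a cycle.

A ground equation $\ap F{\vec s}\approx r$ gives
$B(F)\subseteq\{r/\vec s\}$. For unknowns on cycles we use
Lemma~\ref{lem:cycle}. If $F\to G$ is witnessed by
$\ap F{\vec s}\approx h(\dots,\vec z.\ap G{\vec t},\dots)$, then as in
\eqref{eq:edge}
\[
B(G)\subseteq\op^0_{\vec z}\bigl(\Sub(B(F)[\vec s])\bigr)\big/\vec t.
\]
So Lemma~\ref{lem:closure} yields a cover of $B(G)$ from one of $B(F)$. In
this way we obtain a cover for every unknown of $E$. We finish by applying
Lemma~\ref{lem:closure}(iii). \qed
\end{proof}

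\section{Proof of Lemma~\ref{lem:arith}}\label{app:arith}

\begin{proof}
For a recurrence $a=(t,\mu,\nu)$ and a label $f$, let $R_{a,f}$ be the set
of pairs $(p,n)$ such that $a(n)$ has the label $f$ at position $p$. With
$n$ in unary notation, this relation is accepted by the following two-tape
automaton. Its \emph{active} states are the subtrees of $t$ and of the
$\mu(\xi)$. Its \emph{passive} states are separate copies of the subtrees
of the $\nu(\xi)$. It starts in $t$. From a state $g(w_1,\dots,w_l)$ it
may read $j$ on the first tape and move to the state $w_j$ of the same
kind. From a placeholder $\xi$ it may read one unit on the second tape and
move to $\mu(\xi)$, or it may move to the passive state $\nu(\xi)$. It may
stop in any state with root label $f$. If this state is active, it first
skips the rest of the second tape. A run is accepting if both tapes have
been read completely. Passive states cannot read the second tape, so in an
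accepting run an active state $w$ with $n'$ unread units represents the
subtree $w\mu^{n'}\nu$. Hence the automaton accepts $R_{a,f}$.

Labels determine arities, so two trees differ exactly if they have
different labels at a common position. Let $p_j$ be the position of the
$j$-th hole of $C$. The equation in (i) fails if and only if there are
labels $f\ne g$ such that
\begin{itemize}
\item $(p,n)\in R_{a,f}$ for a position $p$ at which $C$ has the label
$g$, or
\item $(p_jq,n)\in R_{a,f}$ and $(q,n_j)\in R_{b_j,g}$ for some $j$ and
$q$.
\end{itemize}
There are finitely many choices for $f$, $g$, $p$ and $j$. For each of
them, closure under inverse and composition shows that the condition is a
rational relation on unary numbers. So it is Presburger definable, and
negating the disjunction proves (i).

For (ii), consider an equation of $E$ with left-hand side $\ap F{\vec s}$.
By Lemma~\ref{lem:closure}(i), the instance of this side under
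$\gamma_{\vec n}$ is $a(n_F)$ for a computable recurrence $a$. For a
ground equation, (i) applies with $m=0$. For a rigid equation, the
instance of the right-hand side is a fixed tree $C$ whose holes are filled
with the trees $\cl_{\vec z_j}(a_{G_j}(n_{G_j})[\vec t_j])$. Let $K$
exceed all indices in $a$, and modify closing so that it uses $\min(e,K)$
in place of the number $e$ of $\lambda$-nodes. Whenever this changes the
right-hand side, both versions contain an index which is at least $K$, and
so both differ from $a(n_F)$. The modification therefore does not change
the set of solutions $\vec n$. The modified closing is a relabeling. By
Lemma~\ref{lem:closure}(i), the equation now has the form treated in (i).
It remains to take the conjunction over all equations of $E$. \qed
\end{proof}

\section{Proofs of Theorem~\ref{thm:upper} and Lemmata~\ref{lem:program}
and~\ref{lem:stack}}\label{app:complexity}

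\begin{proof}[of Theorem~\ref{thm:upper}]
Call a quantity \emph{small} if it is bounded by an elementary function of
the input size $n$, which includes the types. Flattening creates $O(n)$
equations, and no rule increases the largest arity of the head of a rigid
equation. So a branch of Stage~1 has $O(n)$ steps with \rl{merge} or
\rl{elim}, and hence $O(n^2)$ steps in total. Each step increases the size
of a state polynomially, and the number of successors is bounded by this
size. Thus the number of reduced states and their maximal size $M$ are
small.

In Lemma~\ref{lem:cycle}, the numbers $k$, $K$ and $L$ are small, and each
$\phi_i$ multiplies the size of a tree by at most $M$. Hence the support
$S$ has small total size. So do the recurrences of Lemma~\ref{lem:orbit},
because $N\le2^{|S|}$.

Each set $A_F$ is obtained from these recurrences and from trees of small
size by a small number $r$ of rounds of operations from
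Lemma~\ref{lem:closure}. No new indices arise, so all cutoffs are at most
$M$. A round multiplies the number of placeholders of a recurrence by at
most $M+1$, so this number stays small. The tree automata are small as
well. Hence there is a small bound $R\ge M$ on all numbers $n_0+P$ which
occur. One round turns a cover of total size $s$ into one of total size
$(sR)^{O(R)}$, and after $r$ rounds the size is still small.

Stage~3 therefore builds a small number of Presburger formulas of small
size. All constructions take time elementary in these bounds, and so do
the satisfiability tests. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:program}]
Let the program be $\phi_1,\dots,\phi_n$. Take fresh unknowns
$X_i,Y_i,Z_i$, all applied to $\vec x$, which we omit. The pair $(A,B)$ is
a \emph{call} of $n$. If $\phi_i=\phi_k\circ\phi_j$, then $(X_i,Z_i)$ is a
call of $j$ and $(Z_i,Y_i)$ is a call of $k$. For every $i$, with calls
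$(A_1,B_1),\dots,(A_r,B_r)$, we form the equations
\[
X_i\approx\m h(A_1,\dots\m h(A_r,\m c)\dots),\qquad
Y_i\approx\m h(B_1,\dots\m h(B_r,\m c)\dots).
\]
If $\phi_i$ is the basic map $\vec s\mapsto\vec t$, we add
$X_i\approx\ap{H_i}{\vec s}$ and $Y_i\approx\ap{H_i}{\vec t}$ with $H_i$
fresh. There are at most $2n+1$ calls, so the system has polynomial size.

Every $\phi_i$ fixes $\m c$. Since $\m h$ occurs in no basic map,
$\phi_i(\m h(s,s'))=\m h(t,t')$ holds exactly if $\phi_i(s)=t$ and
$\phi_i(s')=t'$. Hence, if $\delta$ solves the two displayed equations,
then $\phi_i(X_i\delta)=Y_i\delta$ holds exactly if every call $(A',B')$
of $i$ is \emph{correct}, i.e., satisfies $\phi_i(A'\delta)=B'\delta$.

For a unifier $\delta$, ascending induction on $i$ now shows that
$\phi_i(X_i\delta)=Y_i\delta$ and that all calls of $i$ are correct. In
particular $\phi(A\delta)=B\delta$. Conversely, assume this equality. We
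extend $\delta$ for $i=n,\dots,1$. When $i$ is reached, all its calls have
been instantiated and are correct. Define $X_i$ and $Y_i$ by the displayed
equations, so that $\phi_i(X_i\delta)=Y_i\delta$. If $\phi_i$ is basic,
this provides a value for $H_i$. If $\phi_i=\phi_k\circ\phi_j$, we put
$Z_i\delta=\phi_j(X_i\delta)$, which makes both new calls correct. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:stack}]
We use the permutations of $x_1,\dots,x_6$ as basic maps which fix $d$ and
$e$. For $b\in\{\m 0,\m 1\}$, a further basic map $\iota_b$ permutes the
argument list consisting of $x_1,x_2,x_3,d,e$ and the terms
$\m 0x_j,\m 1x_j,\#x_j$ for $4\le j\le6$. It exchanges $x_i$ with
$bx_{i+3}$ for $i\le3$ and fixes the other entries. All these maps permute
the set of terms $wx_i$ with $w\in\Omega$, and equalities between maps are
meant on this set. The collection of these basic maps is closed under
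inverses, so by doubling its length a program can provide the inverse of
each of its lines. Let $\kappa_b$ be $\iota_b$ followed by the exchange of
$x_i$ with $x_{i+3}$ for $i\le3$. Then $\kappa_b(wx_i)=wbx_i$ for $i\le3$.

For $P\subseteq\Omega$, let $\pi_P$ be the product of the cycles
$(wx_1\ wx_2\ wx_3)$ over all $w\in P$. The map $\pi_\Omega$ is basic.
Each of the following operations on $P$ costs a constant number of program
lines. First, $\pi_{\Omega\setminus P}=\pi_\Omega\circ\pi_P^{-1}$. Next,
$(x_1\ x_2\ x_3)$ is the commutator of two 3-cycles $\sigma$ and $\tau$
on $x_1,\dots,x_6$, because two 3-cycles with exactly one common point
have a 3-cycle as their commutator. Conjugating $\pi_P$ and $\pi_{P'}$ by
permutations of names gives maps which apply $\sigma$ under the stacks in
$P$ and $\tau$ under the stacks in $P'$. Their commutator is
$\pi_{P\cap P'}$. Finally, for $Pb=\{wb\mid w\in P\}$ and
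$Pb^{-1}=\{w\in\Omega\mid wb\in P\}$ we have
\[
\pi_{Pb}=\kappa_b\circ\pi_P\circ\kappa_b^{-1},\qquad
\pi_{Pb^{-1}}=\kappa_b^{-1}\circ\pi_{P\cap\Omega b}\circ\kappa_b.
\]

Let $Q$ be defined by a prenex formula with free variables
$v_1,\dots,v_\ell$ and quantified variables $v_{\ell+1},\dots,v_n$, in
this order. Read the last $n$ bits of a stack as an assignment. The
variable $v_i$ corresponds to the set $\Omega\m 1\{\m 0,\m 1\}^{n-i}$. The
matrix corresponds to a Boolean combination of these sets, intersected
with $\Omega\{\m 0,\m 1\}^n$. Quantifying the last variable turns $P$ into
$P\m 0^{-1}\cap P\m 1^{-1}$ or $P\m 0^{-1}\cup P\m 1^{-1}$. Since program
lines are shared, polynomially many lines yield $\pi_P$ for the set $P$ of
stacks which end in a word of $Q$. The set of stacks with content in $Q$
is $P_Q=P\cup(\{\#\}\cap Ps_0^{-1})$. Here $\{\#\}$ is the complement of
$\Omega\m 0\cup\Omega\m 1$, and the quotient by $s_0$ is taken letter by
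letter. We put $\m{test}_Q=\pi_{P_Q}$.

Let $Q_j$ be the set of words $s$ such that the $j$-th bit of $\alpha(s)$
is $\m 1$, and let $P_j=P_{Q_j}\{\m 0,\m 1\}^{j-1}$. Let $\m{push}$ be the
basic map $(x_1,x_2,d,e)\mapsto(\m 0x_1,\m 1x_1,d,e)$. If $w$ has content
$s$ and $w'$ consists of $j-1$ bits, then $\m{push}\circ\pi_{P_j}$ sends
$ww'x_1$ to $ww'bx_1$, where $b$ is the $j$-th bit of $\alpha(s)$.
Applying these maps for $j=1,\dots,\ell$ in turn gives $\hat\alpha$. \qed
\end{proof}

\end{document}
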